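\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}
\def\cl{\textnormal{cl}}
\def\scl{\textnormal{scl}}
\def\nl{\textnormal{nl}}

\begin{document}

\title{A Higman embedding theorem for commutator length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a countable group, and $\nu$ a conjugation-invariant norm on $H$ which is bounded on
commutators and computable from above. Then $H$ embeds in a finitely presented group whose commutator
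length restricts to $\nu$, up to a bounded factor. Hence there is a finitely presented group with an
element $g$ for which $\cl(g^n)$ grows like $\sqrt n$. We also prove a converse to a theorem of
Calegari--Zhuang: for $H$ finitely generated and recursively presented, the Cayley graph of $[H,H]$
with respect to all commutators is a quasi-isometric direct factor of the corresponding graph of some
finitely presented group if and only if it is large scale simply connected.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group, $G'$ its commutator subgroup, and $S$ the set of commutators in $G$. The word
length of $g\in G'$ with respect to $S$ is its {\em commutator length} $\cl(g)$, and the associated
Cayley graph is written $C_S(G')$. Calegari--Zhuang \cite{CZ} studied the large scale geometry of this
graph, and one would like to know which geometries can occur. When $G$ is finitely presented there are
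four restrictions:
\begin{enumerate}
\item $\cl$ is a conjugation-invariant norm on $G'$;
\item $\cl$ is bounded on commutators;
\item $\cl$ is computable from above, since the true equations in $G$ can be listed;
\item $C_S(G')$ is large scale simply connected (\cite{CZ}, Theorem~A).
\end{enumerate}
The first three pass to finitely generated subgroups of $G'$. The fourth passes to direct factors of
the metric space $C_S(G')$. We show that for subgroups and for direct factors these lists are complete.

Call a norm on a countable group {\em admissible} if it has properties (1)--(3); see
\S~\ref{definition_section}. Write $f_1\asymp f_2$ if each function is at most a constant multiple of
the other. For a finitely generated group $G$, let $\nl(g)$ be the bi-invariant word norm, i.e.\ the
least number of conjugates of generators and their inverses with product $g$. Our first main theorem is
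proved in \S~\ref{presented_section}:

\begin{thmA}
Let $\nu$ be an admissible norm on a countable group $H$. Then $H$ embeds in the commutator subgroup of
a finitely presented group $G$ so that $\cl_G\asymp\nl_G\asymp\nu$ on $H$.
\end{thmA}

In particular, every finitely generated recursively presented group embeds in a finitely presented group
without distorting commutator length. Higman \cite{Higman} proved that such a group embeds in a finitely
presented group, and Olshanskii \cite{Olshanskii} determined the word length functions induced by such
embeddings. Theorem~A is the counterpart of Olshanskii's theorem for commutator length.

The case $H=\Z$ is already of interest. Bavard \cite{Bavard} showed that $\cl(g^n)$ grows linearly
exactly when some homogeneous quasimorphism is nonzero on $g$.
Brandenbursky--Gal--K\k{e}dra--Marcinkowski \cite{BGKM} proved, for many classes of finitely presented
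groups, that every cyclic subgroup is either bounded for $\nl$ or detected by such a quasimorphism. This
dichotomy fails in a finitely generated group of Muranov \cite{Muranov}, and they raised the problem of
finding a finitely presented example. Theorem~A provides one; we know of no earlier example. In
\S~\ref{growth_section} we determine all the growth rates of $\cl(g^n)$ in finitely presented groups.
They include $\sqrt n$ and $\log n$, and they all occur in a single group. A computability condition
like (3) appears in Heuer's description \cite{Heuer} of the values of stable commutator length on
recursively presented groups.

Our second main theorem, proved in \S~\ref{simple_section}, is a converse to the theorem of
Calegari--Zhuang:

\begin{thmB}
Let $H$ be finitely generated and recursively presented. The following are equivalent:
\begin{enumerate}
\item $C_S(H')$ is large scale simply connected;
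\item $H_2(H;\Z)$ is generated by classes of uniformly bounded genus;
\item $H$ embeds in a finitely presented group $G$ such that $C_S(G')$ is quasi-isometric to
$C_S(H')\times Z$ for some metric space $Z$.
\end{enumerate}
\end{thmB}

The usual proof of Higman's theorem (\cite{LS}, IV.7) turns every element of $H$ into a commutator, so
we use that theorem only indirectly. The map $(h_1,h_2)\mapsto h_1h_2^{-1}$ from $H\times H$ to $H$ is a
homomorphism up to boundedly many commutators, and it is trivial on the diagonal. So any group can be
amalgamated along the diagonal with only bounded damage to commutator length in the first factor.
Amalgamating a finitely presented group containing $H$ imposes all the relations of $H$ on the diagonal.
They then hold in the first factor too, up to a central error governed by $H_2(H)$. Most of the work
goes into removing this error, which is done with hyperbolic $3$-manifolds.

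\section{Definitions and basic properties}\label{definition_section}

We write $[g,h]=ghg^{-1}h^{-1}$. Homology has integer coefficients. A class in $H_2(G)$ has {\em genus
at most $k$} if it is represented by a map to $K(G,1)$ of a closed connected oriented surface of genus
$k$.

\begin{definition}
A {\em norm} on a group $H$ is a function $\nu:H\to\Z_{\ge0}$ which vanishes only at $1$ and satisfies
$\nu(1)=0$, $\nu(h^{-1})=\nu(h)$ and $\nu(gh)\le\nu(g)+\nu(h)$. It is {\em admissible} if it is
conjugation-invariant and bounded on commutators, and if for some finite or infinite generating sequence
of $H$ the set of pairs $(w,k)$, with $w$ a word and $\nu(w)\le k$, is recursively enumerable.
\end{definition}

\begin{definition}
A {\em marked group} is a group $L$ with a finite or infinite generating sequence $X=(x_1,x_2,\dots)$
for which the set of words representing $1$ is recursively enumerable. For $g\in L$, let $|g|=|g|_L$ be
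the least number of commutators and conjugates of the $x_i^{\pm1}$ with product $g$. Put
$d(g,h)=|g^{-1}h|$.
\end{definition}

The norm $|\cdot|$ is admissible, and $d$ is bi-invariant. Finitely generated groups are marked by a
finite sequence unless we say otherwise; the choice affects $d$ only by a bounded factor. We will often
use the inequality
\begin{equation}\label{move}
d(ugv,uvg)\le1 .
\end{equation}
A conjugate of $x$ is $x$ times a commutator. So a map from $L$ to a metric space is Lipschitz provided
its value changes boundedly when the argument is multiplied by a commutator or a generator.

\begin{definition}
Let $H$ be a subgroup of each of two marked groups $G$ and $L$. A {\em retraction over $H$} is a
Lipschitz map $r:G\to L$ which is the identity on $H$, and for which $d(r(hg),h\,r(g))$ is bounded over
all $h\in H$ and $g\in G$. If there is one with $L=H$, we call $H$ a {\em coarse retract} of $G$.
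\end{definition}

A composition of retractions over $H$ is a retraction over $H$.

\begin{lemma}\label{commutator_retract}
Let $H$ be finitely generated. There is a map $p:H\to H'$, Lipschitz from $d$ to the metric of
$C_S(H')$, with $p(1)=1$ and $p(h'h)=h'p(h)$ for $h'\in H'$. In particular $\cl\asymp|\cdot|$ on $H'$.
\end{lemma}
\begin{proof}
Choose $x_1,\dots,x_k$ whose images generate the summands of a cyclic decomposition of $H/H'$, of orders
$o_i\le\infty$. Add finitely many elements of $H'$ to obtain a generating set. Each $h$ is uniquely of the
form $p(h)x_1^{n_1}\cdots x_k^{n_k}$ with $p(h)\in H'$, and with $0\le n_i<o_i$ when $o_i$ is finite.
Left multiplication by an element of $H'$ multiplies $p(h)$ by that element. Left multiplication by $x_i$
changes $p(h)$ by one commutator, needed to move $x_i$ into place, and possibly by a conjugate of
$x_i^{o_i}\in H'$.
\end{proof}

Since commutator length is not detected by real-valued quasimorphisms, we allow other coefficients.

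\begin{definition}
Let $M$ be an abelian group with a norm $\|\cdot\|$. A map $q:G\to M$ is a {\em quasimorphism} with
{\em defect} at most $D$ if for all $g,h\in G$,
$$q(1)=0,\qquad q(g^{-1})=-q(g),\qquad \|q(g)+q(h)-q(gh)\|\le D .$$
\end{definition}

For a marked group $L$, let $M(L)$ be the abelian group with generators $e(g)$, $g\in L$, and relations
$e(1)=0$ and $e(g^{-1})=-e(g)$. Give it the word norm with respect to the elements $e(x_i)$ and
$e(g)+e(h)-e(gh)$. Then $e:L\to M(L)$ is a quasimorphism of defect at most $1$.

\begin{lemma}\label{ordering}
There is a Lipschitz map $\sigma:M(L)\to L$ such that $\sigma(e(g))=g$ and
$d(\sigma(m+e(g)),\,g\,\sigma(m))\le1$ for all $g\in L$ and $m\in M(L)$.
\end{lemma}
\begin{proof}
Choose one element from each set $\{g,g^{-1}\}$ with $g\ne1$, and order the chosen elements linearly.
Each $m$ is uniquely a finite sum $\sum n_ge(g)$ over chosen elements, with $n_g\in\{0,1\}$ if $g^2=1$.
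Put $\sigma(m)=\prod g^{n_g}$, in the given order. Then $\sigma(m+e(g))$ is obtained by inserting $g$
somewhere in this product, so the inequality follows from \eqref{move}. Consequently, adding $e(x_i)$ to
$m$ moves $\sigma(m)$ by at most $2$, and adding $e(g)+e(h)-e(gh)$ moves it by at most $3$.
\end{proof}

Finally, we record a consequence of the K\"unneth formula.

\begin{lemma}\label{kunneth}
Let $f_i:\Sigma\to Y_i$ be finitely many maps from a closed connected oriented surface to connected
spaces. The class of $(f_i)$ in $H_2(\prod Y_i)$ is the sum of the classes of the $f_i$ in the separate
factors, and of cross terms indexed by pairs $i<j$. Each cross term is a sum of tori, and it vanishes if
$f_i$ or $f_j$ is zero on $H_1$.
\end{lemma}
\begin{proof}
The class of the diagonal in a power of $\Sigma$ is the sum of the classes of the factors and of terms in
$H_1(\Sigma)\otimes H_1(\Sigma)$, one for each pair of factors. Push this forward.
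\end{proof}

\section{Extending quasimorphisms}\label{extension_section}

We need two extension lemmas. The first concerns amalgams. It is proved by summing along geodesics in a
Bass--Serre tree, a device familiar for real coefficients (see \cite{BBFIPP}, \cite{Rolli}). With our
coefficients one cannot divide by $2$, and we obtain a Lipschitz map rather than a quasimorphism.

\begin{lemma}\label{gluing}
Let $\Gamma$ be obtained from a group $V$ by amalgamating groups $K_\alpha$ along subgroups
$\Delta_\alpha\le V$. Suppose $\Gamma$ is marked by a sequence $X$ of elements of $V$ and of the
$K_\alpha$. Let $L$ be a marked group, and $q:V\to M(L)$ a quasimorphism which is bounded on
$\bigcup_\alpha\Delta_\alpha$ and on $X\cap V$. If $H$ is a subgroup of both $V$ and $L$ on which $q=e$,
then there is a retraction $\Gamma\to L$ over $H$.
\end{lemma}
\begin{proof}
Add the pair $\Delta_0=K_0=1$ to the family. This does not change $\Gamma$, but it attaches to the
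Bass--Serre tree one leaf for each element of $\Gamma$. The edges at the vertex $V$ are the cosets
$v\Delta_\alpha$ with $v\in V$. A {\em turn} is an ordered pair of distinct edges at a vertex in the
orbit of $V$. Let $\mathcal C$ be the abelian group generated by the $\Gamma$-orbits of turns, with the
relations that reversing a turn changes its sign. Call the sum of the turns
$(\epsilon_1,\epsilon_2)$, $(\epsilon_2,\epsilon_3)$, $(\epsilon_3,\epsilon_1)$ between three edges at one
vertex a {\em triangle}. The negative of a triangle is a triangle.

Let $\chi(g)\in\mathcal C$ be the sum of the turns on the geodesic from the leaf $1$ to the leaf $g$.
Then $\chi(g^{-1})=-\chi(g)$. In the tripod spanned by the leaves $1,g,gh$, all turns cancel except those
at the center. Hence
\begin{equation}\label{tripod}
\chi(g)+\chi(h)-\chi(gh)\ \text{ is zero or a triangle.}
\end{equation}

Below, $O(1)$ denotes an element of $M(L)$ of uniformly bounded norm. Give the turn
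$(v\Delta_\alpha,v'\Delta_\beta)$ the {\em value} $q(v^{-1}v')$. Since $q$ is bounded on
$\bigcup\Delta_\alpha$, this depends only on the orbit of the turn, up to $O(1)$. The group $\mathcal C$
is a direct sum of cyclic groups, each generated by a turn $\tau$; fix a value $q_\tau$ for each of these
generators. A summand has order $2$ if the orbit of $\tau$ contains its reverse, in which case
$-q_\tau=q_\tau+O(1)$. The other summands are infinite. Define $\lambda:\mathcal C\to M(L)$ by
$$\lambda\Big(\sum n_\tau\tau\Big)=\sum n_\tau q_\tau ,$$
taking $n_\tau\in\{0,1\}$ on the summands of order $2$. Adding a turn to any element of $\mathcal C$
changes $\lambda$ by the value of that turn, up to $O(1)$. Therefore adding a triangle changes $\lambda$
by $O(1)$.

We check that $\lambda\chi$ is Lipschitz. By \eqref{tripod}, $\chi(g[h,k])-\chi(g)$ is a sum of at most
four triangles. For $x\in X$, the difference $\chi(gx)-\chi(g)$ is $\chi(x)$ plus at most one triangle.
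If $1\ne x\in V$, then $\chi(x)$ is one turn, of value $q(x)=O(1)$. If $x\in K_\alpha\setminus V$, then
$\chi(x)$ consists of two turns, of value $O(1)$.

For $1\ne h\in H$, the element $\chi(h)$ is a turn between two leaf edges. Its value is exactly
$q(h)=e(h)$, with no ambiguity. Thus $\lambda\chi(h)=e(h)$, and \eqref{tripod} gives
$\lambda\chi(hg)=\lambda\chi(g)+e(h)+O(1)$. By Lemma~\ref{ordering}, $\sigma\lambda\chi$ is the required
retraction.
\end{proof}

For each $k\ge2$ there is a compact orientable hyperbolic $3$-manifold $W$ whose boundary $\Sigma$ is a
connected totally geodesic surface of genus $k$ (see \cite{FMP}). Fix one, and put $\Pi=\pi_1(\Sigma)$
and $\Lambda=\pi_1(W)$. Then $\Lambda$ is a torsion-free hyperbolic group, $\Pi$ is a malnormal
quasiconvex subgroup, and $[\Sigma]=0$ in $H_2(\Lambda)$. Fix standard generators $a_1,\dots,a_{2k}$ of
$\Pi$, and a finite generating set of $\Lambda$.

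The second lemma is a version of the extension theorem of Hull--Osin \cite{HO}. Their proof takes
averages; we use instead the exact projections of Bestvina--Bromberg--Fujiwara--Sisto \cite{BBFS}.

\begin{lemma}\label{boundary_extension}
There is a constant $C$ with the following property. Let $M$ be a normed abelian group, and
$q:\Pi\to M$ a quasimorphism of defect at most $D$ which vanishes on the $a_i$. Then there is a
quasimorphism $\hat q:\Lambda\to M$ of defect at most $CD$, such that $\|\hat q\|\le CD$ on the
generators of $\Lambda$ and $\|\hat q-q\|\le CD$ on $\Pi$.
\end{lemma}
\begin{proof}
Write $O(D)$ for a quantity bounded by $D$ times a constant independent of $M$ and $q$. The norm of
$q(\gamma)$ is at most $D$ times the word length of $\gamma$, so $q$ is $O(D)$ on any fixed finite set.

Give $\Lambda$ its ordinary word metric. Since $\Pi$ is malnormal and quasiconvex, closest point
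projections between its left cosets satisfy the projection axioms of \cite{BBF}. By \cite{BBFS},
Theorem~4.1 and Lemma~4.13, they can be replaced by a $\Lambda$-equivariant family of nonempty bounded
sets $\pi_Z(X)\subset Z$, for distinct cosets $X,Z$, with the following properties. There is $\theta>0$
such that, writing $d_Y(X,Z)$ for the diameter of $\pi_Y(X)\cup\pi_Y(Z)$,
\begin{enumerate}
\item[(a)] if $d_Y(X,Z)>\theta$ then $\pi_Z(X)=\pi_Z(Y)$;
\item[(b)] for given $X,Z$, only finitely many $Y$ have $d_Y(X,Z)>\theta$.
\end{enumerate}
A torsion-free group acts freely on its nonempty finite subsets, so we can equivariantly choose a point
in each such subset. Replacing each $\pi_Z(X)$ by its chosen point does not increase $d_Y$, and so it
preserves (a) and (b). We therefore assume that projections are points.

For $x\in\Lambda$, put $p_Z(x)=x$ if $x\in Z$, and $p_Z(x)=\pi_Z(x\Pi)$ otherwise. Let $d_Z(x,y)$ be the
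distance from $p_Z(x)$ to $p_Z(y)$. Define
$$c_Z(x,y)=\begin{cases}q\big(p_Z(x)^{-1}p_Z(y)\big)&\text{if }d_Z(x,y)>2\theta,\\
0&\text{otherwise,}\end{cases}\qquad c(x,y)=\sum_Zc_Z(x,y).$$
The sum is finite by (b), and $c$ is antisymmetric and $\Lambda$-invariant. Put $\hat q(y)=c(1,y)$. For
$y\in\Pi$ only $Z=\Pi$ contributes, so $\hat q(y)=q(y)+O(D)$. For each generator $y$ of $\Lambda$,
$\hat q(y)$ is a sum of values of $q$ at a fixed finite list of elements, so it is $O(D)$. It remains to
bound $c(x,y)+c(y,z)+c(z,x)$.

\begin{sublemma}\label{one_center}
Given $x,y,z\in\Lambda$, at most one coset $Z$ containing none of them satisfies
$d_Z(x,y)>2\theta$, $d_Z(x,z)>\theta$ and $p_Z(y)\ne p_Z(z)$.
\end{sublemma}
\begin{proof}
Suppose $Z$ and $Z'$ are two such cosets. By the triangle inequality, $d_Z(x\Pi,Z')>\theta$ or
$d_Z(y\Pi,Z')>\theta$. In the second case (a) gives $\pi_{Z'}(y\Pi)=\pi_{Z'}(Z)$, so that
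$d_{Z'}(x\Pi,Z)>\theta$. After exchanging $Z$ and $Z'$ we may therefore assume the first case. Now (a)
gives $\pi_{Z'}(Z)=\pi_{Z'}(x\Pi)$. Hence $d_{Z'}(y\Pi,Z)$ and $d_{Z'}(z\Pi,Z)$ both exceed $\theta$. By
(a) again, $\pi_Z(y\Pi)=\pi_Z(Z')=\pi_Z(z\Pi)$, a contradiction.
\end{proof}

Each expression $c_Z(x,y)+c_Z(y,z)+c_Z(z,x)$ is $O(D)$. It vanishes unless $p_Z(x)$, $p_Z(y)$, $p_Z(z)$
are distinct and two of them are more than $2\theta$ apart. In that case either $Z$ contains one of
$x,y,z$, or it satisfies the conditions of Sublemma~\ref{one_center} for one of the six orderings of
these points. So at most nine of the expressions are nonzero, and the defect of $\hat q$ is $O(D)$.
\end{proof}

\section{Finitely presented groups}\label{presented_section}

We now construct four embeddings. The first is a controlled form of the Higman--Neumann--Neumann
embedding \cite{HNN} of a countable group in a finitely generated one. The control comes from reading
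off subwords, as in Brooks \cite{Brooks}.

\begin{lemma}\label{finitely_generated}
Every marked group $L$ is a coarse retract of a finitely generated recursively presented group $L^+$ in
which $\cl(x_i)\le4$ and $\nl(x_i)\le12$ for all $i$.
\end{lemma}
\begin{proof}
Let $E$ be the free group on $a,b_1,b_2,b_3,t$. For each index $i\ge1$ of the marking put
$$m_i=b_1a^ib_2a^{-i}b_3,\qquad c_i=t^i\,m_i\,b_1^{-1}b_2^{-1}b_3^{-1}\,t^{-i}.$$
Then $\nl(c_i)\le6$. Also $\cl(c_i)\le2$, because
$b_1b_2b_3b_1^{-1}b_2^{-1}b_3^{-1}=[b_1b_2,b_3b_2]$.

Call the words $m_i^{\pm1}$ {\em markers}. A marker begins with $b_1$ or $b_3^{-1}$, and these letters
occur in no other position of any marker. Moreover no marker is a prefix of another. So distinct
occurrences of markers in a reduced word are disjoint. For $w\in E$, list the markers in the reduced word
for $w$ from left to right, replace each $m_i^{\pm1}$ by $x_i^{\pm1}$, and let $\psi(w)\in L$ be the
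product. Then $\psi(w^{-1})=\psi(w)^{-1}$. If $uv$ is reduced as written, then
$\psi(uv)=\psi(u)x\psi(v)$, where $x$ is $1$ or some $x_i^{\pm1}$. Any two elements of $E$ and their
product can be written in reduced form as $uw$, $w^{-1}v$ and $uv$. It follows that
$e\psi:E\to M(L)$ is a quasimorphism of defect at most $9$.

In a reduced product of the $c_i^{\pm1}$, only the letters $t^{\pm1}$ cancel, and the only markers are
the ones displayed in the factors. So the $c_i$ freely generate a subgroup $F$, on which $\psi$ is the
homomorphism $c_i\mapsto x_i$. Put
$$V=L\times E,\qquad \Delta=\{(\psi(w),w):w\in F\},\qquad q(l,w)=e(l)-e(\psi(w)).$$
Let $\bar E$ be a second copy of $E$. Define $L^+=V*_\Delta\bar E$, where $(x_i,c_i)$ is identified with
the copy $\bar c_i$ of $c_i$. In this group $x_i=\bar c_ic_i^{-1}$. Hence $L^+$ is generated by $E$ and
$\bar E$, it is recursively presented, and the stated bounds hold. Since $q$ vanishes on $\Delta$ and
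equals $e$ on $L$, Lemma~\ref{gluing} gives the retraction.
\end{proof}

The second embedding is the one which produces a finite presentation. We use Higman's theorem
\cite{Higman} in its original form: every finitely generated recursively presented group is a subgroup
of a finitely presented group.

\begin{lemma}\label{finitely_presented}
Let $H\le L$ be finitely generated recursively presented groups such that $H_2(H)\to H_2(L)$ is zero.
Then $H$ embeds in a finitely presented group $G$ which admits a retraction $G\to L$ over $H$.
\end{lemma}
\begin{proof}
Extend a finite generating set of $H$ to one of $L$. This gives $L=F/N$ and $H=F_0/N_0$, where
$F_0\le F$ are free of finite rank and $N_0=N\cap F_0$. By Hopf's formula, the hypothesis says that
$N_0\cap F_0'\subset[F,N]$. The group $N_0/(N_0\cap F_0')$ embeds in $F_0/F_0'$, so it is generated by
finitely many elements $n_1,\dots,n_s\in N_0$.

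Let $P$ be the quotient of $F\times F$ by the relations
$$(n,n)=1\quad(n\in N),\qquad (n_j,1)=1\quad(1\le j\le s).$$
It maps onto $L\times L$. Hence the image $\Delta$ of the diagonal of $F\times F$ is isomorphic to $L$.
For $f\in F$ and $n\in N$ we have
$$([f,n],1)=[(f,1),(n,n)]=1\quad\text{in }P.$$
Thus $[F,N]\times1$ dies in $P$, and so does $N_0\times1$. Using the map to $L\times L$ again, we see
that the image of $F_0\times1$ is a copy of $H$.

Let $K$ be a finitely presented group containing $L$, and put $G=P*_\Delta K$. To present $G$, take
finite presentations of $F\times F$ and $K$, add the relations $(n_j,1)=1$, and identify $(x,x)$ with the
corresponding element of $K$ for each generator $x$ of $F$. The relations $(n,n)=1$ are consequences of
these, because $n=1$ in $K$. So $G$ is finitely presented.

Let $q:P\to M(L)$ be the pullback of the quasimorphism $(l_1,l_2)\mapsto e(l_1)-e(l_2)$ on $L\times L$.
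It vanishes on $\Delta$ and equals $e$ on $H$. Apply Lemma~\ref{gluing}.
\end{proof}

The third embedding kills all homology classes of a given genus.

\begin{lemma}\label{killing}
Let $L$ be finitely generated and recursively presented, and let $k\ge2$. Then $L$ is a coarse retract of
a finitely generated recursively presented group $L^\sharp$ such that every class of genus at most $k$ in
$H_2(L)$ vanishes in $H_2(L^\sharp)$.
\end{lemma}
\begin{proof}
Let $\Sigma,\Pi,\Lambda$ be as in \S~\ref{extension_section}, with $\Sigma$ of genus $k$. Put $J=L^+$,
so that $L\subset J'$. The tuples of words which define homomorphisms $\Pi\to L$ form a recursively
enumerable set; list the resulting homomorphisms as $f_1,f_2,\dots$. The classes $f_{\alpha*}[\Sigma]$
are the ones to be killed.

Let $a_i^*:\Pi\to\Z$ be the exponent sum of $a_i$, and define homomorphisms $f_{\alpha,i}:\Pi\to L$ by
$f_{\alpha,i}(\gamma)=f_\alpha(a_i)^{a_i^*(\gamma)}$. The map
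$$q_\alpha:\Pi\to M(J),\qquad
q_\alpha(\gamma)=e(f_\alpha(\gamma))-\sum_{i=1}^{2k}e(f_{\alpha,i}(\gamma))$$
is a quasimorphism of defect at most $2k+1$ which vanishes on every $a_i$. Lemma~\ref{boundary_extension}
gives quasimorphisms $\hat q_\alpha$ on copies $\Lambda_\alpha$ of $\Lambda$, with bounds
{\em independent of $\alpha$}. Let $R$ be the free product of the $\Lambda_\alpha$. Define
$\hat q:R\to M(J)$ by summing the $\hat q_\alpha$ over the syllables of a reduced word. When two words are
multiplied, cancelling syllables make opposite contributions and at most one pair of syllables merges. So
$\hat q$ is a quasimorphism. Put
$$V=J\times J^{2k}\times R,\qquad
q(j_0,j_1,\dots,j_{2k},y)=e(j_0)-\sum_{i=1}^{2k}e(j_i)-\hat q(y).$$
Let $\Delta_\alpha\le V$ be the image of the embedding
$$\iota_\alpha:\Pi\to V,\qquad
\gamma\mapsto(f_\alpha(\gamma),f_{\alpha,1}(\gamma),\dots,f_{\alpha,2k}(\gamma),\gamma),$$
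where the last entry lies in $\Lambda_\alpha$. We have $q\iota_\alpha=q_\alpha-\hat q_\alpha$, so $q$ is
bounded on $\bigcup\Delta_\alpha$.

For each $\alpha$, amalgamate a further copy $K_\alpha$ of $\Lambda$ to $V$, identifying its subgroup
$\Pi$ with $\Delta_\alpha$. Call the result $\Gamma$, and mark it by the generators of the copies of $J$,
the $\Lambda_\alpha$ and the $K_\alpha$. Its defining relations are recursively enumerable, and $q$ is
bounded on the generators lying in $V$. By Lemma~\ref{gluing}, the first factor $J$ is a coarse retract
of $\Gamma$. Hence $L$ is a coarse retract of $L^\sharp=\Gamma^+$.

We compute $\iota_{\alpha*}[\Sigma]\in H_2(V)$ by Lemma~\ref{kunneth}. Every coordinate of
$\iota_\alpha$ but the last is zero on $H_1$, since $L\subset J'$. So the cross terms vanish. The classes
of the $f_{\alpha,i}$ vanish because these maps factor through $\Z$. The class of the last coordinate
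vanishes because $\Sigma$ bounds $W$. Thus $\iota_{\alpha*}[\Sigma]$ equals $f_{\alpha*}[\Sigma]$, taken in
the first factor. But $\iota_{\alpha*}[\Sigma]$ is zero in $H_2(K_\alpha)$, and hence in
$H_2(L^\sharp)$.
\end{proof}

The fourth embedding realizes a given norm, and at the same time breaks surfaces of large genus into
surfaces of bounded genus. It uses the step functions of Hartman--Mycielski \cite{HM}.

\begin{lemma}\label{step_functions}
Let $\nu$ be an admissible norm on $H$. Then $H$ embeds in the commutator subgroup of a finitely generated
recursively presented group $L$ so that
\begin{enumerate}
\item $|\cdot|_L\asymp\cl_L\asymp\nl_L\asymp\nu$ on $H$;
\item every class in the image of $H_2(H)\to H_2(L)$ is a sum of classes of genus at most $9$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\kappa\ge1$ bound $\nu$ on commutators. Let $H^*$ be the group of functions $[0,1)\to H$ which, for
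some $n$, are constant on each interval $[i2^{-n},(i+1)2^{-n})$. Thus $H^*$ is an increasing union of
groups $H^{2^n}$, and $H$ is the subgroup of constant functions. Put
$$\nu^*(f)=\int_0^1\nu(f(t))\,dt,\qquad X=\{f\in H^*:\nu^*(f)\le1\}.$$
The set $X$ generates $H^*$. Because $\nu$ is admissible, $X$ can be enumerated and the enumeration is a
marking of $H^*$. Let $L=(H^*)^+$.

The function $\nu^*$ is subadditive and conjugation-invariant, and is at most $\kappa$ on commutators
and on $X$. So $\nu(h)\le\kappa|h|_{H^*}$ for $h\in H$. Since $H^*$ is a coarse retract of $L$, it follows
that $\nu(h)$ is at most a constant times $|h|_L$, and $|h|_L$ is at most $\cl_L(h)$ and $\nl_L(h)$.
Conversely, for $h\ne1$ choose $n$ with $\nu(h)\le2^n<2\nu(h)$. Then $h$ is a product of $2^n$ elements
of $X$, each supported on one interval of length $2^{-n}$. Hence $\cl_L(h)\le8\nu(h)$ and
$\nl_L(h)\le24\nu(h)$. This proves (1).

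Take a class in $H_2(H)$ of genus $k$, and choose $n$ with $2^n\ge k\kappa$. By Lemma~\ref{kunneth}, its
image in $H_2(H^{2^n})$ is a sum of tori and of $2^n$ surfaces of genus $k$, each mapped into a single
factor. Cut one of these surfaces along $k-1$ separating curves into pieces of genus one, each with at
most two boundary components. Each curve represents a product of at most $k$ commutators supported on an
interval of length $2^{-n}$. It therefore represents an element of $X$, and bounds a surface of genus $4$
in $K(L,1)$. Cap off the two sides of each cut with oppositely oriented copies of this surface. The total
homology class is unchanged, and every component now has genus at most $9$.
\end{proof}

The first main theorem follows by combining these embeddings.

\begin{thmA}
Let $\nu$ be an admissible norm on a countable group $H$. Then $H$ embeds in the commutator subgroup of
a finitely presented group $G$ so that $\cl_G\asymp\nl_G\asymp\nu$ on $H$.
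\end{thmA}
\begin{proof}
Apply Lemma~\ref{step_functions} to $(H,\nu)$ to obtain $L_1$. Apply it again to $L_1$, with the
admissible norm $|\cdot|_{L_1}$, to obtain $L_2$. Apply Lemma~\ref{killing} to $L_2$ with $k=9$ to obtain
$L_3$. We have
$$H\le L_1\le L_2\le L_3,$$
and $H_2(L_1)\to H_2(L_3)$ is zero. By Lemma~\ref{finitely_presented}, $L_1$ embeds in a finitely presented
group $G$ with a retraction $G\to L_3$ over $L_1$.

Composing with the retraction $L_3\to L_2$ shows that on $H$ the norm $|\cdot|_G$ is at least a constant
multiple of $|\cdot|_{L_2}$, and $|\cdot|_{L_2}\asymp|\cdot|_{L_1}\asymp\nu$ there. This gives the lower
bounds for $\cl_G$ and $\nl_G$. The upper bounds hold because they already hold in the finitely generated
subgroup $L_1$.
\end{proof}

\begin{corollary}\label{higman}
Every finitely generated recursively presented group $H$ embeds in a finitely presented group $G$ so that
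$\cl_G\asymp\cl_H$ on $H'$.
\end{corollary}
\begin{proof}
Take $\nu=|\cdot|_H$ in Theorem~A, and use Lemma~\ref{commutator_retract}.
\end{proof}

\section{Large scale simple connectivity}\label{simple_section}

A connected graph is {\em large scale simply connected} if there is a constant $K$ such that attaching a
disk along every loop of length at most $K$ makes it simply connected. For a Cayley graph this means that
all relations among the generators follow from those of length at most $K$; see \cite{CZ}, \S~3.

This property passes to retracts in the following sense. Suppose there are coarsely Lipschitz maps
$Y_1\to Y_2\to Y_1$ between connected graphs, whose composition is at bounded distance from the identity.
If $Y_2$ is large scale simply connected, then so is $Y_1$: push a loop into $Y_2$, fill it with disks of
bounded perimeter, and push the filling back.

\begin{thmB}
Let $H$ be finitely generated and recursively presented. The following are equivalent:
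\begin{enumerate}
\item $C_S(H')$ is large scale simply connected;
\item $H_2(H;\Z)$ is generated by classes of uniformly bounded genus;
\item $H$ embeds in a finitely presented group $G$ such that $C_S(G')$ is quasi-isometric to
$C_S(H')\times Z$ for some metric space $Z$.
\end{enumerate}
\end{thmB}
\begin{proof}
Assume (1), with constant $K\ge2$. Write $H=F/N$ with $F$ free. The group $\hat H=F/[F,N]$ is a central
extension of $H$ whose kernel contains $H_2(H)$. If $\prod_{i=1}^k[u_i,v_i]=1$ in $H$, then the product
of the commutators of lifts of the $u_i$ and $v_i$ is the class in $H_2(H)$ of the corresponding surface
of genus $k$. Every class arises in this way.

Let $B\le H_2(H)$ be generated by the classes of genus at most $K$. For a commutator $s=[u,v]$, let
$\hat s\in\hat H/B$ be the commutator of lifts of $u$ and $v$. This depends only on $s$, since two
expressions for $s$ differ by a class of genus at most $2$. The elements $\hat s$ satisfy every relation
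of length at most $K$ which holds among the elements $s$. By (1) they satisfy all such relations, of any
length. Hence $B=H_2(H)$, which is (2).

Assume (2). By Lemma~\ref{killing}, $H$ is a coarse retract of a group $H^\sharp$ with
$H_2(H)\to H_2(H^\sharp)$ zero. By Lemma~\ref{finitely_presented}, $H$ is then a coarse retract of a
finitely presented group $G$. Write $\rho_G$ and $\rho_H$ for the metrics of $C_S(G')$ and $C_S(H')$.
Composing the retraction with the map of Lemma~\ref{commutator_retract}, we obtain $r:G'\to H'$ and a
constant $C$ such that
$$\rho_H(r(g_1),r(g_2))\le C\rho_G(g_1,g_2),\qquad \rho_H(r(hg),h\,r(g))\le C\quad(h\in H').$$
Let $Z$ be the set of cosets $H'g$ in $G'$, where the distance between two cosets is the least
$\rho_G$-distance between their elements. The map
$$G'\to H'\times Z,\qquad g\mapsto(r(g),H'g)$$
is Lipschitz. It is coarsely onto, since it sends $h\,r(g)^{-1}g$ to within $C$ of $(h,H'g)$. Finally,
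suppose the cosets of $g_1$ and $g_2$ are at distance $n$, and choose $h\in H'$ with
$\rho_G(hg_1,g_2)=n$. By bi-invariance,
$$\cl_H(h)=\rho_H(h\,r(g_1),r(g_1))\le C+Cn+\rho_H(r(g_2),r(g_1)),$$
while $\rho_G(g_1,g_2)\le\cl_H(h)+n$. So the map is a quasi-isometry, which proves (3).

Assume (3). The graph $C_S(G')$ is large scale simply connected by \cite{CZ}, Theorem~A. Since $C_S(H')$
is a retract of it in the sense above, (1) follows.
\end{proof}

The conditions of Theorem~B can fail, so Corollary~\ref{higman} cannot always be improved to a product
decomposition:

\begin{example}
Mark $\Z$ by the sequence $x_i=i!$, let $Y$ be the resulting Cayley graph, and put $H=\Z^+$. By
Lemma~\ref{finitely_generated}, $Y$ is a retract of $C_S(H')$. Consider a relation $\sum m_i\,i!=0$ of
length at most $K$. The sum of the terms with $i\le K$ has absolute value less than $(K+1)!$ and is
divisible by $(K+1)!$, so it vanishes. Every consequence of such relations has the same property, but
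the relation $x_{K+1}=(K+1)x_K$ does not. Hence neither $Y$ nor $C_S(H')$ is large scale simply connected.
\end{example}

Our construction gives no control over the factor $Z$, and it leaves the following open:

\begin{question}
Can $Z$ be taken to be a point in Theorem~B? Is there a finitely presented group $G$ for which $C_S(G')$
is unbounded, but stable commutator length vanishes identically?
\end{question}

\section{Growth of commutator length}\label{growth_section}

We finish by applying Theorem~A to cyclic groups. Every computable nondecreasing subadditive function
$f:\Z_{>0}\to\Z_{>0}$ defines an admissible norm $n\mapsto f(|n|)$ on $\Z$. Examples are
$\lceil\sqrt n\,\rceil$ and $\lceil\log_2(n+1)\rceil$.

\begin{corollary}\label{growth}
Up to $\asymp$, the functions $n\mapsto\cl(g^n)$, for $G$ finitely presented and $g\in G'$ of infinite
order, are exactly the admissible norms on $\Z$. There is a single finitely presented group in which they
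all occur, with $\nl(g^n)\asymp\cl(g^n)$ in each case.
\end{corollary}
\begin{proof}
These functions are admissible by properties (1)--(3) of the introduction. For the converse, let
$W_1,W_2,\dots$ be a standard listing of the recursively enumerable subsets of $\Z\times\Z_{>0}$. Define
$\nu_j(n)$ to be the least value of $\sum k_i$ over all expressions $n=\sum\pm n_i$ with
$(n_i,k_i)\in W_j\cup\{(1,1)\}$. The $\nu_j$ are norms, computable from above uniformly in $j$. If $\nu$
is admissible and $W_j=\{(n,k):k\ge\nu(n),\,k>0\}$, then $\nu_j\le\nu\le\nu(1)\nu_j$. Now apply Theorem~A
to $\bigoplus_j\Z$ with the norm $\sum_j\nu_j$.
\end{proof}

When $\nu$ is unbounded and sublinear, $g$ acts on $C_S(G')$ with translation length $\scl(g)=0$ and with
unbounded orbits. Every homogeneous quasimorphism $G\to\mathbb R$ vanishes on $g$, so $G$ is a finitely
presented group violating the dichotomy of \cite{BGKM}. The same growth rates occur for the genus of
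homology classes:

\begin{corollary}
Let $\nu$ be an unbounded admissible norm on $\Z$. There are a closed $4$-manifold $Y$ and a class
$\xi\in H_2(Y)$ such that the least genus of a closed connected surface mapping to $Y$ in the class
$n\xi$ is $\asymp\nu(n)$.
\end{corollary}
\begin{proof}
Let $g$ generate $H=\Z$, and take $L_1\le L_3$ as in the proof of Theorem~A. Embed $L_3$ in a finitely
presented group $G$ by Corollary~\ref{higman}. Then $\cl_G(g^n)\asymp\cl_{L_1}(g^n)\asymp\nu(n)$, and
$H_2(L_1)\to H_2(G)$ is zero. Let $D=G*_{\langle g\rangle}G$, and let $Y$ be a closed $4$-manifold with
fundamental group $D$. The map $H_2(Y)\to H_2(D)$ is onto with spherical kernel, and it preserves least
genus. So it suffices to find $\xi$ in $H_2(D)$.

Let $\xi$ be the class of the double of a surface in $K(L_1,1)$ bounding $g$. Because $H_2(L_1)$ dies in
$H_2(G)$, the double of any surface in $K(L_1,1)$ bounding $g^n$ represents $n\xi$. This gives the upper
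bound.

Conversely, let a surface of genus $k$ represent $n\xi$, where $n\ne0$. Build $K(D,1)$ from two copies of
$K(G,1)$ joined by a cylinder. Homotope the map so that the preimage of the middle circle consists of
essential simple closed curves. The part of the surface on one side has boundary of total degree $\pm n$.
A component of this part with genus $k'$, and with $b$ boundary curves of total degree $n'$, shows that
$\cl_G(g^{n'})\le k'+b$. An annular component has $n'=0$; otherwise all powers of $g^{n'}$ would be
commutators, and $\nu$ would be bounded. The remaining components have negative Euler characteristic, so
they have at most $6k$ boundary curves in all, and their total genus is at most $k$. Hence
$\cl_G(g^n)\le7k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bavard} C. Bavard, \emph{Longueur stable des commutateurs}, Enseign. Math. (2) \textbf{37}
(1991), 109--150.

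\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees
and applications to mapping class groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{122} (2015),
1--64.

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on
projection complexes}, Enseign. Math. \textbf{65} (2019), 1--32; arXiv:1711.08722.

\bibitem{BGKM} M. Brandenbursky, \'S. Gal, J. K\k{e}dra and M. Marcinkowski, \emph{The cancellation norm
and the geometry of bi-invariant word metrics}, Glasg. Math. J. \textbf{58} (2016), 153--176.

\bibitem{Brooks} R. Brooks, \emph{Some remarks on bounded cohomology}, in Riemann surfaces and related
topics, Ann. of Math. Stud. \textbf{97}, Princeton Univ. Press, 1981, 53--63.

\bibitem{BBFIPP} M. Bucher, M. Burger, R. Frigerio, A. Iozzi, C. Pagliantini and M. B. Pozzetti,
\emph{Isometric embeddings in bounded cohomology}, J. Topol. Anal. \textbf{6} (2014), 1--25.

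\bibitem{CZ} D. Calegari and D. Zhuang, \emph{Large scale geometry of commutator subgroups}, Algebr.
Geom. Topol. \textbf{8} (2008), 2131--2146.

\bibitem{FMP} R. Frigerio, B. Martelli and C. Petronio, \emph{Complexity and Heegaard genus of an infinite
class of compact $3$-manifolds}, Pacific J. Math. \textbf{210} (2003), 283--297.

\bibitem{HM} S. Hartman and J. Mycielski, \emph{On the imbedding of topological groups into connected
topological groups}, Colloq. Math. \textbf{5} (1958), 167--169.

\bibitem{Heuer} N. Heuer, \emph{The full spectrum of scl on recursively presented groups},
arXiv:1909.01309.

\bibitem{Higman} G. Higman, \emph{Subgroups of finitely presented groups}, Proc. Roy. Soc. London Ser. A
\textbf{262} (1961), 455--475.

\bibitem{HNN} G. Higman, B. H. Neumann and H. Neumann, \emph{Embedding theorems for groups}, J. London
Math. Soc. \textbf{24} (1949), 247--254.

\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded
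subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.

\bibitem{LS} R. Lyndon and P. Schupp, \emph{Combinatorial group theory}, Springer, 1977.

\bibitem{Muranov} A. Muranov, \emph{Finitely generated infinite simple groups of infinite square width and
vanishing stable commutator length}, J. Topol. Anal. \textbf{2} (2010), 341--384.

\bibitem{Olshanskii} A. Yu. Olshanskii, \emph{On subgroup distortion in finitely presented groups}, Sb.
Math. \textbf{188} (1997), 1617--1664.

\bibitem{Rolli} P. Rolli, \emph{Quasi-morphisms on free groups}, arXiv:0911.4234.

\end{thebibliography}

\end{document}
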